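\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
A Fourier integral operator with a tame phase is the sum of a series
of shifted Gabor multipliers. Cordero, Gr\"ochenig and Nicola proved
that, for a symbol with $k$ bounded derivatives, truncation at radius
$L$ produces an error $O(L^{2d-k})$ on the modulation spaces
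$M^p(\mathbb{R}^d)$. We show that the exact order is
$L^{d+d|1/p-1/2|-k}$, and we find the exact order on a scale of symbol
classes that contains both classes of their theorem. We then show that
truncation is not the best method when $1<p<\infty$: the same number
of Gabor multipliers, chosen differently, gives a higher rate, and we
determine the optimal exponent. On $L^2$ the error drops to
$L^{d/2-k}$ for $k>3d/2$. The lower bounds hold for every tame phase.
\end{abstract}

\title[Optimal approximation of Fourier integral operators]
{Optimal Rates for the Approximation of Fourier Integral Operators by
Gabor Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of C\'ordoba and Fefferman \cite{CF}, wave packets have
been used to turn Fourier integral operators into matrices whose large
entries follow a canonical transformation. Such matrices can be
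compressed. For smooth symbols the compression error decays faster
than any power, as was shown for curvelets by Cand\`es and Demanet
\cite{CD} and for Gabor frames by Cordero, Nicola and Rodino
\cite{CNR}. For symbols of finite smoothness the error decays like a
power, and one would like to know which power.

We answer this question for Gabor frames and for the Fourier integral
operators (FIOs)
\begin{equation}\label{fio}
Tf(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta
\end{equation}
with a \emph{tame} phase \cite{AF,CGN}. This means that $\Phi$ is real
and smooth, that each of its derivatives of order at least two is
bounded, and that $\inf|\det\partial^2_{x,\eta}\Phi|>0$. Let $\chi$ be
the canonical transformation generated by $\Phi$. Write
$\pi(x,\eta)f(t)=e^{2\pi i\eta\cdot t}f(t-x)$, and fix $g\in\cS(\rd)$
and a lattice $\Lambda\subset\rdd$ such that
$\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame. The
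approximants are sums of \emph{modified Gabor multipliers}
\begin{equation}\label{mult}
M^\psi_{\mathbf b}f=\sum_{\mu\in\Lambda}\mathbf b(\mu)\,
\la f,\pi(\mu)g\ra\,\pi(\psi(\mu))g ,
\end{equation}
where $\mathbf b\in\ell^\infty(\Lambda)$ and $\psi:\Lambda\to\Lambda$
stays at a bounded distance from $\chi$. With a fixed rounding $\chi'$
of $\chi$ and explicit symbols $\mathbf a_\nu$, Cordero, Gr\"ochenig
and Nicola \cite{CGN} obtained the expansion and the partial sums
\begin{equation}\label{series}
T=\sum_{\nu\in\Lambda}\pi(\nu)M^{\chi'}_{\mathbf a_\nu},\qquad
T_L=\sum_{|\nu|\le L}\pi(\nu)M^{\chi'}_{\mathbf a_\nu}.
\end{equation}
Their main result reads as follows. Here $v_r(z)=\la z\ra^r$, and
$\|\cdot\|_{p,m}$ is the operator norm from the modulation space
$M^p_{m\circ\chi}$ to $M^p_m$.

\begin{theorem}[\cite{CGN}]\label{old}
Let $m$ be $v_r$-moderate, $r\ge0$, and let $s>r+2d$. Suppose that
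either {\rm(i)} $s$ is an even integer and $\sigma$ lies in the
Sobolev space $W^\infty_s(\rdd)$, or {\rm(ii)}
$\sigma\in M^\infty_{1\otimes v_s}(\rdd)$. Then
$\|T-T_L\|_{p,m}\lesssim L^{r+2d-s}$ for $1\le p<\infty$, and also for
$p=\infty$ on the closure of $\cS(\rd)$.
\end{theorem}

The pseudodifferential case is due to Gr\"ochenig \cite{Gro}. Later
work characterized the operators in (ii) by the decay of their Gabor
matrices \cite{CGNR} and obtained exponential decay for Gevrey and
analytic data \cite{CNR2}. We know of no improvement of the exponent
in Theorem~\ref{old}, even for $\Phi(x,\eta)=x\cdot\eta$.

Our first aim is the exact order of $T-T_L$. We use the amalgam spaces
$\cA^q_s=W(\mathcal FL^q_{v_s},L^\infty)$, $1\le q\le\infty$, as
symbol classes. They cover both cases of Theorem~\ref{old}, because
$W^\infty_k\subset\cA^2_k$ and
$\cA^\infty_s=M^\infty_{1\otimes v_s}$. Put
\begin{equation}\label{kappa}
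\kappa=\kappa(p,q)=d+d\Big(\frac1p-\frac1q\Big)_+
+d\Big(\frac1{p'}-\frac1q\Big)_+ .
\end{equation}

(a) If $\sigma\in\cA^q_s$ and $s>r+\kappa$, then
$\|T-T_L\|_{p,m}\lesssim L^{r+\kappa-s}$ (Theorem~\ref{trunc}). In
case (i) this replaces $2d$ by $d+d|1/p-1/2|$, both in the hypothesis
and in the rate.

(b) For every tame phase this order is attained by some symbol and
weight, and norm convergence can fail when $s\le r+\kappa$
(Theorem~\ref{lower}(i)).

\smallskip
Our second aim is the best rate that a given number of multipliers can
achieve. The sum $T_L$ has $n\asymp L^{2d}$ terms, so (a) gives the
error $n^{-(s-r-\kappa)/2d}$. Put $p^*=\max(p,p')$ and
\begin{equation}\label{gamma}
\beta=\frac{s-r}{d}-2+\frac1q,\qquad
\gamma=\frac1{p^*}+\min\Big\{\frac\beta2,\beta\Big\}.
\end{equation}

(c) Under the hypotheses of (a) there is a sum of $n$ multipliers
\eqref{mult}, with maps $\psi$ adapted to $T$, whose distance from $T$
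is $O(n^{-\gamma})$, with an extra factor $\log n$ if $\beta=0$
(Theorem~\ref{main}). This is strictly better than truncation whenever
$1<p<\infty$.

(d) The exponent $\gamma$ is optimal, for every tame phase, among sums
with polynomially bounded coefficients in which each $\psi$ is
injective on the support of its symbol (Theorem~\ref{lower}(ii)).

\smallskip
On $L^2(\rd)$, with $n\asymp L^{2d}$ multipliers in each case, the
errors compare as follows.
\[
\begin{array}{l|c|c|c}
\text{symbol class}&\text{Theorem \ref{old}}&\text{truncation}
&\text{adapted multipliers}\\ \hline
W^\infty_k,\ d<k<3d/2\rule{0pt}{13pt}&\text{no result}&L^{d-k}&L^{2(d-k)}\\
W^\infty_k,\ k>3d/2&L^{2d-k}\ \text{ if }k>2d&L^{d-k}&L^{d/2-k}\\
M^\infty_{1\otimes v_s},\ s>2d&L^{2d-s}&L^{2d-s}&L^{d-s}
\end{array}
\]

The proof of (a) estimates whole blocks of the Gabor matrix instead of
single entries. That about $d$ derivatives suffice for
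$L^2$-\emph{boundedness} is classical for pseudodifferential operators
\cite{Sug,Bou95}; see \cite{Bou97} for oscillatory integral operators.
Mixed-norm inequalities related to our block estimate are used by Guo,
Chen, Fan and Zhao \cite{GCFZ} to characterize the boundedness of
Kohn--Nirenberg operators with symbols in amalgam spaces.

For (c) we round the small entries of the matrix instead of deleting
them, so that the errors cancel. This idea comes from matrix and graph
sparsification \cite{AM,BSS,Coh}, and it has an analogue in $n$-term
trigonometric approximation \cite{DT}. The usual bounds for
independent random rounding depend on the dimension, which here is
infinite. We use instead the refinement by Kyng, Luh and Song
\cite{KLS} of the theorem of Marcus, Spielman and Srivastava
\cite{MSS}.

Section~2 fixes the notation. Section~3 contains the block estimates
for the Gabor matrix, and Section~4 relates sums of multipliers to
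sparse matrices. The approximation theorems are proved in Section~5
and the lower bounds in Section~6. In Section~7 we show that case (ii)
of Theorem~\ref{old} can be improved for $p=2$ even if only shifts of
the single map $\chi'$ are allowed.

\section{Notation and preliminaries}

Our reference for time-frequency analysis is \cite{book}. Implicit
constants may depend on $\Phi$, $g$, $\Lambda$, the exponents and the
moderateness constant of $m$. They never depend on the scale
parameters $L$, $n$, $R$.

(i) \emph{Modulation spaces.} Let $V_gf(z)=\la f,\pi(z)g\ra$. We write
$m\in\cM_{v_r}$ if $m>0$ and $m(z+w)\lesssim\la w\ra^rm(z)$, and we set
$\|f\|_{M^p_m}=\|mV_gf\|_{L^p}$. Then
$|\la f,h\ra|\lesssim\|f\|_{M^p_m}\|h\|_{M^{p'}_{1/m}}$. The analysis
map $C_gf=(V_gf(\lambda))_{\lambda\in\Lambda}$ is bounded from $M^p_m$
to $\ell^p_m$, the synthesis map $D_gc=\sum c_\lambda\pi(\lambda)g$ is
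bounded from $\ell^p_m$ to $M^p_m$, and $D_gC_g=I$. If
$\varphi\in\cS(\rd)$, the rapid decay of $V_g\varphi$ gives
\begin{equation}\label{synth}
\Big\|\sum_{w\in Y}c_w\pi(w)\varphi\Big\|_{M^p_m}
\lesssim\|c\|_{\ell^p_m(Y)}
\end{equation}
uniformly over all $1$-separated sets $Y\subset\rdd$.

(ii) \emph{Symbols.} Fix $\Psi\in C_c^\infty(\rdd)$, supported in the
unit ball, with $\|\Psi\|_2=1$. For $s\ge0$ the class $\cA^q_s$ and
the weighted Sj\"ostrand class are defined by the norms
\[
\|\sigma\|_{\cA^q_s}=\sup_{z\in\rdd}
\|v_s\,V_\Psi\sigma(z,\cdot)\|_{L^q},\qquad
\|\sigma\|_{M^{\infty,1}_{1\otimes v_s}}=
\int_{\rdd}\sup_z|V_\Psi\sigma(z,\zeta)|\la\zeta\ra^sd\zeta .
\]
Thus $\cA^\infty_s=M^\infty_{1\otimes v_s}$. By Plancherel's theorem
$\cA^2_s$ is the uniformly local Sobolev space $H^s_{\rm ul}$, so
$W^\infty_k\subset\cA^2_k$. For $\sigma\in\cS'(\rdd)$ formula
\eqref{fio} means
\begin{equation}\label{weak}
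\la Tf,h\ra=\la\sigma,e^{-2\pi i\Phi}\,h\otimes\overline{\hat f}\,\ra,
\qquad f,h\in\cS(\rd).
\end{equation}

(iii) \emph{The canonical transformation.} The relation
\begin{equation}\label{chi}
\chi(\nabla_\eta\Phi(x,\eta),\eta)=(x,\nabla_x\Phi(x,\eta))
\end{equation}
defines a bi-Lipschitz bijection of $\rdd$, see \cite{CNR,CGN}. For
$\Lambda=A\mathbb Z^{2d}$ put
$\chi'(\mu)=A\lfloor A^{-1}\chi(\mu)\rfloor$. Then $\chi'-\chi$ is
bounded, and the fibres of $\chi':\Lambda\to\Lambda$ have bounded
cardinality. If $m\in\cM_{v_r}$, then $m\circ\chi\in\cM_{v_r}$ and
$m\circ\chi\asymp m\circ\chi'$.

(iv) \emph{Matrices.} Matrices are indexed by
$(\lambda,\mu)\in\Lambda\times\Lambda$, and in this context we always
write
\[
\nu=\lambda-\chi'(\mu).
\]
A matrix has \emph{width} $L\ge1$ if it vanishes for $|\nu|>L$. For
real $n>0$, it is \emph{$n$-sparse} if every row and every column has
at most $n$ nonzero entries. By (iii) there is $C_1$ such that every
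matrix of width $L$ is $C_1L^{2d}$-sparse. The norm of $B$ on
$\ell^p(\Lambda)$ is denoted by $\|B\|_{p\to p}$. It is at most the
Schur norm
$\|B\|_{\Sch}=\max\{\|B\|_{1\to1},\|B\|_{\infty\to\infty}\}$, which is
the supremum of the absolute row and column sums. We set
\[
\Op(B)=D_gBC_g,\qquad
\widetilde B(\lambda,\mu)=\frac{m(\lambda)}{m(\chi(\mu))}B(\lambda,\mu).
\]
For $m\in\cM_{v_r}$ we have
\begin{equation}\label{conj}
\|\Op(B)\|_{p,m}\lesssim\|\widetilde B\|_{p\to p},\qquad
\la\nu\ra^{-r}|B|\lesssim|\widetilde B|\lesssim\la\nu\ra^r|B| .
\end{equation}

(v) \emph{The Gabor matrix.} Let
$K(\lambda,\mu)=\la T\pi(\mu)g,\pi(\lambda)g\ra$. Gabor expansions of
Schwartz functions converge in $\cS$, so $T=\Op(K)$ on $\cS(\rd)$. We
use this formula to extend $T$ to modulation spaces, including
$p=\infty$. The symbols in \eqref{series} are
$\mathbf a_\nu(\mu)=c_{\nu,\mu}K(\chi'(\mu)+\nu,\mu)$, where the
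unimodular constants are defined by
$\pi(\chi'(\mu)+\nu)=c_{\nu,\mu}\pi(\nu)\pi(\chi'(\mu))$. Hence, for
finite $E\subset\Lambda$,
\begin{equation}\label{partial}
\sum_{\nu\in E}\pi(\nu)M^{\chi'}_{\mathbf a_\nu}
=\Op(K\one_{\{\nu\in E\}}).
\end{equation}

\section{Almost diagonalization of FIOs in blocks}

Write $\lambda=(\lambda_1,\lambda_2)$ and $\mu=(\mu_1,\mu_2)$ with
components in $\rd$. The entry $K(\lambda,\mu)$ is essentially a
Fourier coefficient of $\sigma$ near the point $(\lambda_1,\mu_2)$. We
therefore group the entries that belong to the same point. For
$a,b\in\zd$ define the slabs
\[
\Lambda^1_a=\{\lambda\in\Lambda:\lambda_1\in a+[0,1)^d\},\qquad
\Lambda^2_b=\{\mu\in\Lambda:\mu_2\in b+[0,1)^d\},
\]
and for a matrix $B$ put
\[
[B]_q=\sup_{a,b\in\zd}\|B\|_{\ell^q(\Lambda^1_a\times\Lambda^2_b)} .
\]

\begin{theorem}\label{diag}
Let $\Phi$ be tame, $s\ge0$ and $1\le q\le\infty$.

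{\rm(i)} If $\sigma\in\cA^q_s$, then
$[\la\nu\ra^sK]_q\lesssim\|\sigma\|_{\cA^q_s}$.

{\rm(ii)} If $\sigma\in M^{\infty,1}_{1\otimes v_s}$, then
$\|\la\nu\ra^sK\|_{\Sch}\lesssim\|\sigma\|_{M^{\infty,1}_{1\otimes v_s}}$,
and $\|\la\nu\ra^sK\one_{\{|\nu|>L\}}\|_{\Sch}\to0$ as $L\to\infty$.
\end{theorem}

The case $q=\infty$ of (i) is in \cite{CGN}. Part (ii) is a weighted
form, with tails, of the Schur estimate of \cite{CNR}. The next result
converts block norms into operator norms.

\begin{proposition}\label{block}
If $B$ has width $L$ and $1\le p,q\le\infty$, then
\[
\|B\|_{p\to p}\lesssim L^{\kappa(p,q)}[B]_q .
\]
In particular, $\|B\|_{\Sch}\lesssim L^{d(2-1/q)}[B]_q$.
\end{proposition}

We first record the geometry of the indices; compare
\cite[Lemma 3.1]{CNR}. Set
\[
z=z(\lambda,\mu)=(\lambda_1,\mu_2),\qquad
\zeta=\zeta(\lambda,\mu)=(\lambda_2,\mu_1)-\nabla\Phi(z).
\]

\begin{lemma}\label{geom}
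We have $\la\zeta\ra\asymp\la\nu\ra$. Moreover, if $(\lambda,\mu)$
runs through one block $\Lambda^1_a\times\Lambda^2_b$, one row, or one
column, then $\zeta(\lambda,\mu)$ visits each unit cube of $\rdd$ a
uniformly bounded number of times.
\end{lemma}

\begin{proof}
By \eqref{chi},
\begin{equation}\label{rel}
\chi(\mu-(\zeta_2,0))=\lambda-(0,\zeta_1).
\end{equation}
Hence $|\lambda-\chi(\mu)|\lesssim|\zeta|$. Conversely, $\zeta$ is a
Lipschitz function of $\lambda\in\rdd$, uniformly in $\mu$, and it
vanishes at $\lambda=\chi(\mu)$. This proves the first claim.

Now confine $\zeta$ to a unit cube. In a block, $z$ and
$\nabla\Phi(z)$ are determined up to $O(1)$, and therefore so is
$(\lambda_2,\mu_1)$. In a row or a column, \eqref{rel} determines the
free index up to $O(1)$, because $\chi$ is bi-Lipschitz. In each case
only $O(1)$ pairs remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
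As in \cite{CNR,CGN}, we expand the phase at $z$. The windows
\[
G_z(u)=e^{-2\pi i(\Phi(z+u)-\Phi(z)-\nabla\Phi(z)\cdot u)}
(g\otimes\overline{\hat g})(u),\qquad z\in\rdd,
\]
form a bounded subset of $\cS(\rdd)$, since the exponent has gradient
$O(|u|)$ and bounded higher derivatives, uniformly in $z$. By
\eqref{weak}, $|K(\lambda,\mu)|=|V_{G_z}\sigma(z,\zeta)|$. Fix
$N>s+4d$. The inequality
$|V_{G_z}\sigma|\le|V_\Psi\sigma|*|V_{G_z}\Psi|$ of
\cite[Lemma 11.3.3]{book} gives
\[
|K(\lambda,\mu)|\lesssim F(z,\zeta),\qquad
F=|V_\Psi\sigma|*\la\cdot\ra^{-N}\quad\text{on }\mathbb R^{4d}.
\]
The function $F$ varies slowly, in the sense that
$F(X+Y)\lesssim\la Y\ra^NF(X)$.

(i) On the block $\Lambda^1_a\times\Lambda^2_b$ we have
$\la\nu\ra^s|K|\lesssim H(\zeta)$, where
$H(w)=\la w\ra^sF((a,b),w)$. Minkowski's inequality gives
$\|H\|_{L^q}\lesssim\|\sigma\|_{\cA^q_s}$. The values of $H$ on a unit
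cube are comparable to one another. By Lemma~\ref{geom}, the $\ell^q$
norm of $H(\zeta(\lambda,\mu))$ over the block is therefore
$O(\|H\|_{L^q})$.

(ii) Take $H(w)=\la w\ra^s\sup_zF(z,w)$, so that
$\|H\|_{L^1}\lesssim\|\sigma\|_{M^{\infty,1}_{1\otimes v_s}}$. The same
argument bounds the row and column sums of $\la\nu\ra^s|K|$ by
$C\|H\|_{L^1}$. It bounds their parts with $|\nu|>L$ by
$C\int_{|w|\ge cL-C}H$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Tile $\rdd$ by coordinate cubes $Q$ of side $L$ with centres $c_Q$.
Let $Q^*$ be the cube with centre $\chi(c_Q)$ and side $CL$, where $C$
is so large that $\mu\in Q$ and $B(\lambda,\mu)\ne0$ imply
$\lambda\in Q^*$. The cubes $Q^*$ have bounded overlap, since
$\chi^{-1}$ is Lipschitz. For sequences $f,h$, H\"older's inequality
in each block gives
\[
\sum_{\lambda\in Q^*,\,\mu\in Q}|B(\lambda,\mu)h_\lambda f_\mu|
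\le[B]_q\Big(\sum_a\|h\|_{\ell^{q'}(Q^*\cap\Lambda^1_a)}\Big)
\Big(\sum_b\|f\|_{\ell^{q'}(Q\cap\Lambda^2_b)}\Big).
\]
The cube $Q$ meets $O(L^d)$ slabs, each in $O(L^d)$ lattice points.
Applying H\"older's inequality first within a slab and then across the
slabs, we get
\[
\sum_b\|f\|_{\ell^{q'}(Q\cap\Lambda^2_b)}
\lesssim L^{d(1/q'-1/p)_+}L^{d/p'}\|f\|_{\ell^p(Q\cap\Lambda)} .
\]
The same holds for $h$ and $Q^*$, with $p$ and $p'$ interchanged.
Since $1/q'-1/p=1/p'-1/q$ and $1/q'-1/p'=1/p-1/q$, the total power of
$L$ is $\kappa$. Finally,
$\sum_Q\|f\|_{\ell^p(Q\cap\Lambda)}\|h\|_{\ell^{p'}(Q^*\cap\Lambda)}
\lesssim\|f\|_p\|h\|_{p'}$. The Schur estimate follows from
$\kappa(1,q)=\kappa(\infty,q)=d(2-1/q)$.
\end{proof}

\section{Gabor multipliers and sparse matrices}

Call a multiplier \eqref{mult} \emph{simple} if $\psi$ is injective on
the support of $\mathbf b$.

\begin{lemma}\label{konig}
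An operator is a sum of $n$ simple multipliers if and only if it
equals $\Op(B)$ for an $n$-sparse matrix $B$ of finite width with
bounded entries. The nonzero values of the symbols can be taken to be
the entries of $B$.
\end{lemma}

\begin{proof}
Simple multipliers correspond to $1$-sparse matrices of finite width
with bounded entries; off the support of the symbol one may take
$\psi=\chi'$. A sum of $n$ such matrices is $n$-sparse. Conversely,
the support of an $n$-sparse matrix is a bipartite graph of degree at
most $n$. By K\"onig's edge colouring theorem, which extends to
countable graphs by compactness, it is a disjoint union of $n$
matchings.
\end{proof}

In particular, $T_L$ is a sum of $O(L^{2d})$ simple multipliers. To
construct better sums we use the following discrepancy theorem.

\begin{theorem}[Kyng, Luh and Song \cite{KLS}]\label{kls}
Let $\xi_1,\dots,\xi_N$ be independent real random variables with
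finite support, and let $u_1,\dots,u_N\in\mathbb C^D$. There are
values $\varepsilon_i$ in the support of $\xi_i$ such that
\[
\Big\|\sum_i(\mathbb E\xi_i-\varepsilon_i)u_iu_i^*\Big\|
\le4\Big\|\sum_i\Var(\xi_i)(u_iu_i^*)^2\Big\|^{1/2}.
\]
\end{theorem}

We apply it to the edges of a bipartite graph, as is customary in
spectral sparsification. Finite-dimensional analogues of the next
lemma, with logarithmic factors, can be found in \cite{Coh}.

\begin{lemma}\label{round}
Let $\|B\|_{\Sch}<\infty$ and $n>0$. There is an $n$-sparse matrix
$B'$, vanishing wherever $B$ does, such that
\[
\|B-B'\|_{p\to p}\le24\,n^{-1/p^*}\|B\|_{\Sch},\qquad1\le p\le\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $\|B\|_{\Sch}\le1$ and prove the bound
$24n^{-1/p^*}$. If $n<9$, take $B'=0$. Otherwise put $\tau=9/n\le1$.

Suppose first that $B$ has finite support. For each
$e=(\lambda,\mu)$ in the support write $B(e)=\omega_e|B(e)|$ and put
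$u_e=(\omega_e\delta_\lambda,\delta_\mu)\in\ell^2\oplus\ell^2$. Let
the $\xi_e$ be independent, with mean $|B(e)|$ and with values in
$\{\tau\lfloor|B(e)|/\tau\rfloor,\tau\lceil|B(e)|/\tau\rceil\}$. Then
$\Var(\xi_e)\le\tau|B(e)|$. We have $(u_eu_e^*)^2=2u_eu_e^*$ and
$|\la(h,f),u_e\ra|^2\le2|h_\lambda|^2+2|f_\mu|^2$. Therefore
\[
0\le\sum_e\Var(\xi_e)(u_eu_e^*)^2\le2\tau\sum_e|B(e)|u_eu_e^*\le4\tau I .
\]
Theorem~\ref{kls} gives nonnegative integer multiples $\varepsilon_e$
of $\tau$ such that
\[
\Delta=\sum_e(|B(e)|-\varepsilon_e)u_eu_e^*\quad\text{satisfies}\quad
\|\Delta\|\le8\sqrt\tau=24n^{-1/2}.
\]
Put $B'(e)=\omega_e\varepsilon_e$. The upper right block of $\Delta$
is $B-B'$, so $\|B-B'\|_{2\to2}\le24n^{-1/2}$. The diagonal entries of
$\Delta$ are the row and column sums of $|B|-|B'|$, so
$\|B'\|_{\Sch}\le1+8\sqrt\tau\le9$. Every nonzero entry of $B'$ has
modulus at least $\tau$. Hence a row or column has at most $9/\tau=n$
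nonzero entries.

For general $B$, apply this construction to its restrictions to an
increasing sequence of finite sets that exhausts
$\Lambda\times\Lambda$. At each position the resulting matrices take
at most three values, so a subsequence converges entrywise. Sparsity
and the two norm bounds pass to the limit, since they can be tested on
finite submatrices.

Thus $B-B'$ has norm at most $10$ on $\ell^1$ and $\ell^\infty$, and
at most $24n^{-1/2}$ on $\ell^2$. The Riesz--Thorin theorem completes
the proof.
\end{proof}

For rough symbols the Gabor matrix need not have finite Schur norm,
and we must combine rounding with deletion. Let $p_*=\min(p,p')$, and
let $\theta=\theta(p,q)\in[0,1/2]$ be the distance from $1/q$ to the
interval $[1/p^*,1/p_*]$. From \eqref{kappa} one obtains
\begin{equation}\label{theta}
\frac\kappa d=2-\frac1q-\frac1{p^*}+\theta,\qquad\text{hence}\qquad
\frac{s-r-\kappa}{d}+\theta=\beta+\frac1{p^*}.
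\end{equation}

\begin{proposition}\label{sparse}
Let $B$ have width $L$ and bounded entries, let $n>0$ and
$1\le p,q\le\infty$. There is an $n$-sparse matrix $B'$ of width $L$
such that
\[
\|B-B'\|_{p\to p}\lesssim L^\kappa n^{-\theta}[B]_q .
\]
\end{proposition}

\begin{proof}
Fix $p$, put $E_q=L^{\kappa(p,q)}n^{-\theta(p,q)}$, and assume
$[B]_q=1$. If $p_*\le q\le p^*$, then $\theta=0$, and $B'=0$ works by
Proposition~\ref{block}. If $q=1$ or $q=\infty$, then $\theta=1/p^*$
and $\kappa=d(2-1/q)$. In this case we apply Lemma~\ref{round} and the
Schur estimate of Proposition~\ref{block}.

In the remaining cases $q_0<q<q_1$, where $(q_0,q_1)$ is $(1,p_*)$ or
$(p^*,\infty)$. Write $1/q=(1-\vartheta)/q_0+\vartheta/q_1$. Both
$\kappa$ and $\theta$ are affine in $1/q$ on this range, so
$E_q=E_{q_0}^{1-\vartheta}E_{q_1}^\vartheta$. For $t>0$ put
$B^0=B\one_{\{|B|>t\}}$ and $B^1=B-B^0$. Then
\[
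[B^0]_{q_0}\le t^{1-q/q_0},\qquad[B^1]_{q_1}\le t^{1-q/q_1}.
\]
Approximate $B^0$ and $B^1$ by the cases already proved. One of the
two approximants is zero, so their sum is $n$-sparse. The error is at
most $C(t^{1-q/q_0}E_{q_0}+t^{1-q/q_1}E_{q_1})$. Choose $t$ so that
the two terms are equal. Their common value is then their geometric
mean with weights $1-\vartheta$ and $\vartheta$, which is $E_q$.
\end{proof}

\section{Approximation of FIOs by sums of Gabor multipliers}

Throughout this section $\Phi$ is tame, $1\le p,q\le\infty$, $r\ge0$
and $m\in\cM_{v_r}$. We begin with the partial sums \eqref{series}.

\begin{theorem}\label{trunc}
Let $\sigma\in\cA^q_s$ with $s>r+\kappa(p,q)$. Then $T$ is bounded
from $M^p_{m\circ\chi}$ to $M^p_m$, the series \eqref{series}
converges to $T$ unconditionally in operator norm, and
\[
\|T-T_L\|_{p,m}\lesssim L^{r+\kappa-s}\|\sigma\|_{\cA^q_s},\qquad L\ge1 .
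\]
In particular, for every integer $k>r+d+d|1/p-1/2|$,
\[
\|T-T_L\|_{p,m}\lesssim L^{r+d+d|1/p-1/2|-k}\|\sigma\|_{W^\infty_k}.
\]
\end{theorem}

\begin{proof}
Let $\|\sigma\|_{\cA^q_s}=1$. Let $K_0$ be the part of the weighted
matrix $\widetilde K$ with $|\nu|\le1$, and for $j\ge1$ let $K_j$ be
its part with $2^{j-1}<|\nu|\le2^j$. Theorem~\ref{diag}(i),
\eqref{conj} and Proposition~\ref{block} give
\begin{equation}\label{dyadic}
[K_j]_q\lesssim2^{j(r-s)},\qquad
\|\,|K_j|\,\|_{p\to p}\lesssim2^{j(r+\kappa-s)},\qquad
\|K_j\|_{\Sch}\lesssim2^{-jd\beta}.
\end{equation}
The second bound is summable, so $T$ is bounded. If a finite set
$E\subset\Lambda$ contains $\{|\nu|\le L\}$, then
\[
\|\widetilde K\one_{\{\nu\notin E\}}\|_{p\to p}
\le\sum_{2^j>L}\|\,|K_j|\,\|_{p\to p}\lesssim L^{r+\kappa-s}.
\]
By \eqref{conj} and \eqref{partial} this proves both the error
estimate and unconditional convergence. The last assertion is the case
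$q=2$.
\end{proof}

We come to the main approximation theorem.

\begin{theorem}\label{main}
Let $\sigma\in\cA^q_s$ with $s>r+\kappa(p,q)$, and define $\beta$ and
$\gamma$ by \eqref{gamma}. For every integer $n\ge2$ there is a sum
$S_n$ of $n$ simple Gabor multipliers such that
\[
\|T-S_n\|_{p,m}\lesssim\|\sigma\|_{\cA^q_s}
\begin{cases}n^{-\gamma},&\beta\ne0,\\
n^{-\gamma}\log n,&\beta=0.\end{cases}
\]
For some $a=a(d,p,q,s,r)$, their lattice maps satisfy
$|\psi-\chi|\lesssim n^a$ and their symbols satisfy
$|\mathbf b|\lesssim n^{ar}\|\sigma\|_{\cA^q_s}$.
\end{theorem}

Let $\gamma_0=(s-r-\kappa)/2d$ be the exponent given by truncation. By
\eqref{theta},
\[
\gamma=\min\Big\{\gamma_0+\frac1{2p^*}+\frac\theta2,\
2\gamma_0+\theta\Big\}.
\]
Thus $\gamma>\gamma_0$ for $1<p<\infty$, and $\gamma=\gamma_0$ for
$p=1$ and $p=\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
We keep the normalization and the notation of \eqref{dyadic}. We may
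assume that $n$ is large, since otherwise $S_n=0$ works. We shall
construct an $n$-sparse matrix $\widetilde B$ of width $O(n^a)$ such
that $\|\widetilde K-\widetilde B\|_{p\to p}$ obeys the stated bound.
The entries of $\widetilde K$ and of $\widetilde K-\widetilde B$ are
then $O(1)$, so the entries of $B$ are $O(n^{ar})$ by \eqref{conj}.
The theorem follows with $S_n=\Op(B)$, by Lemma~\ref{konig} and
\eqref{conj}.

\emph{Case $\beta>0$.} Let $J$ be the largest integer with
$C_12^{2dJ}\le n/2$. Let $J'\ge J$ be the smallest integer with
$2^{J'(r+\kappa-s)}\le n^{-\gamma}$, so that $2^{J'}$ is bounded by a
power of $n$. We keep $\sum_{j\le J}K_j$, which is $n/2$-sparse. We
delete $\sum_{j>J'}K_j$, at a cost $O(n^{-\gamma})$. The remaining
part $\sum_{J<j\le J'}K_j$ has Schur norm
$O(2^{-Jd\beta})=O(n^{-\beta/2})$. Lemma~\ref{round} replaces it by an
$n/2$-sparse matrix, at a cost $O(n^{-\beta/2-1/p^*})=O(n^{-\gamma})$.

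\emph{Case $\beta\le0$.} Now let $J$ be the largest integer with
$2^{dJ}\le n$. The Schur norm of $\sum_{j\le J}K_j$ is
$O(n^{-\beta})$ if $\beta<0$, and $O(\log n)$ if $\beta=0$.
Lemma~\ref{round} replaces this sum by an $n/2$-sparse matrix with the
required error.

For $j>J$ put
\[
n_j=c\,n\,2^{-\delta(j-J)},\qquad\delta=(s-r-\kappa)/2>0,
\]
where $c=c(\delta)$ is chosen so that $\sum_{j>J}n_j\le n/2$.
Approximate $K_j$ by the $n_j$-sparse matrix of
Proposition~\ref{sparse}. By \eqref{dyadic} and \eqref{theta}, the
total error is at most a constant times
\[
\sum_{j>J}2^{-2\delta j}n^{-\theta}2^{\delta\theta(j-J)}
\lesssim2^{-2\delta J}n^{-\theta}\asymp n^{-\beta-1/p^*}=n^{-\gamma}.
\]
An $n_j$-sparse matrix is zero when $n_j<1$. So only the indices with
$2^j\lesssim n^{1/d+1/\delta}$ contribute, and the sum of all the
approximants is $n$-sparse and of polynomial width.
\end{proof}

The same method applies to the Sj\"ostrand classes. The class
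$M^{\infty,1}_{1\otimes v_r}$ contains $M^\infty_{1\otimes v_s}$ for
every $s>r+2d$, so the case $s=r$ below is an endpoint version of
Theorem~\ref{old}. For pseudodifferential operators the truncation
estimate goes back to \cite{Gro}.

\begin{proposition}\label{sjo}
Let $\sigma\in M^{\infty,1}_{1\otimes v_s}$ with $s\ge r$. Then
\eqref{series} converges unconditionally in operator norm, and
$\|T-T_L\|_{p,m}=o(L^{r-s})$. Moreover, for every $n\ge1$ there is a
sum $S_n$ of $n$ simple multipliers with
\[
\|T-S_n\|_{p,m}\lesssim n^{-1/p^*-(s-r)/2d}
\|\sigma\|_{M^{\infty,1}_{1\otimes v_s}} .
\]
\end{proposition}

\begin{proof}
Normalize $\sigma$. By Theorem~\ref{diag}(ii) and \eqref{conj},
$\|\widetilde K\|_{\Sch}\lesssim1$, and the Schur norm of
$\widetilde K\one_{\{|\nu|>L\}}$ is both $\lesssim L^{r-s}$ and
$o(L^{r-s})$. This proves the first two assertions. For the last one
we may assume that $n$ is large, and we choose $L$ with
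$C_1L^{2d}=n/2$. Keep the part of $\widetilde K$ with $|\nu|\le L$,
apply Lemma~\ref{round} with $n/2$ to the part with $L<|\nu|\le L'$,
and delete the rest. The first error is $O(L^{r-s}n^{-1/p^*})$,
uniformly in $L'$, and the second tends to zero as $L'\to\infty$.
\end{proof}

\section{Sharpness of the rates}

In this section $\Phi$ is an arbitrary tame phase, $e_1$ is the first
unit vector of $\rd$, and
\[
m(x,\xi)=(1+\max\{x\cdot e_1,0\})^r .
\]
This weight belongs to $\cM_{v_r}$, and $m\equiv1$ if $r=0$. All lower
bounds are obtained by testing on Schwartz functions, and the value
$+\infty$ is allowed for the norms.

\begin{theorem}\label{lower}
Let $1\le p,q\le\infty$ and $r,s\ge0$.

{\rm(i)} There are $\sigma\in\cA^q_s$ and $c>0$ with the following
property. If the matrices $B_L$ have width $L$ and
$\sup|B_L|=O(L^a)$ for some $a$, then
\[
\|T-\Op(B_L)\|_{p,m}\ge cL^{r+\kappa-s}\qquad\text{for all large }L .
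\]
This applies in particular to $\Op(B_L)=T_L$. Hence $T_L$ does not
converge to $T$ in norm if $s\le r+\kappa$, and $T$ is unbounded if
$s<r+\kappa$.

{\rm(ii)} If $s>r+\kappa$, there is $\sigma\in\cA^q_s$ with the
following property. If the matrices $B_n$ are $n$-sparse and
$\sup|B_n|=O(n^a)$ for some $a$, then for every $\varepsilon>0$
\[
\|T-\Op(B_n)\|_{p,m}\ge n^{-\gamma-\varepsilon}
\qquad\text{for all large }n .
\]

If $q=2$ and $s$ is an integer, both symbols can be chosen in
$W^\infty_s(\rdd)$.
\end{theorem}

The operator $T$ will be a sum of operators of rank one, one for each
$R\in\{4,8,16,\dots\}$. Choose $\varphi\in C_c^\infty((-1,1)^d)$ with
$\sum_{k\in\zd}|\varphi(t-k)|^2=1$. The functions $\pi(a,b)\varphi$,
$a\in2\zd$, $b\in\zd$, are then orthonormal. Let
$I_R=\{0,\dots,R-1\}^d$. Tensor products of Rudin--Shapiro polynomials
\cite{Rud} provide signs such that
\[
P_R(t)=\sum_{b\in I_R}\pm e^{2\pi ib\cdot t}
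\quad\text{satisfies}\quad\|P_R\|_\infty\le(2R)^{d/2}.
\]
We also put $I_1=\{0\}$ and $P_1=1$. For $\iota\in\{0,1\}$ let
\[
u_R^\iota(t)=P_{R^\iota}(t)\sum_{a\in2I_R}\varphi(t-a).
\]
Let $\ell$ be the Lipschitz constant of $\chi$, and put
$y_R=\chi^{-1}(-3\sqrt d\,\ell Re_1,0)$. Note that $|y_R|\lesssim R$.
For parameters $\iota,\iota'\in\{0,1\}$, to be chosen later, define
\[
h_R=\pi(3Re_1,0)u_R^\iota,\qquad
f_R=\pi(y_R)\mathcal F^{-1}u_R^{\iota'},\qquad
t_R=R^{-s-d(\iota+\iota')/q},
\]
and
\begin{equation}\label{example}
\sigma=\sum_R\sigma_R,\qquad
\sigma_R=t_R\,e^{-2\pi i\Phi}\,h_R\otimes\overline{\hat f_R}.
\end{equation}
The function $h_R$ is supported where $3R-1\le t\cdot e_1\le5R-1$, so
the supports of the $\sigma_R$ are at mutual distance at least $4$.

\begin{lemma}\label{member}
The symbol \eqref{example} belongs to $\cA^q_s$. If $q=2$ and $s$ is
an integer, it belongs to $W^\infty_s$.
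\end{lemma}

\begin{proof}
Since the supports are separated, it suffices to bound the $\sigma_R$
uniformly. We can write
\[
\sigma_R(z)=t_R\,e^{-2\pi i\Phi(z)}\,\Theta_R(z)
\sum_{\omega\in\Omega_R}c_\omega e^{2\pi i\omega\cdot z},
\qquad|c_\omega|=1 .
\]
Here $\Theta_R$ is supported in $\{|z|\lesssim R\}$, and each of its
derivatives is bounded uniformly in $R$. The set $\Omega_R$ is
$1$-separated, lies in $\{|\omega|\lesssim R\}$, and has
$R^{d(\iota+\iota')}$ elements. Expanding $\Phi$ to first order at $z$
and integrating by parts, we get for every $N$
\[
|V_\Psi\sigma_R(z,\zeta)|\le C_Nt_R\sum_{\omega\in\Omega_R}
\la\zeta+\nabla\Phi(z)-\omega\ra^{-N}.
\]
The left side vanishes unless $|z|\lesssim R$, and then
$|\nabla\Phi(z)-\omega|\lesssim R$. Therefore
\[
\la\zeta\ra^s|V_\Psi\sigma_R(z,\zeta)|\lesssim t_RR^s
\sum_{\omega\in\Omega_R}\la\zeta+\nabla\Phi(z)-\omega\ra^{-2d-1}.
\]
As a function of $\zeta$, the last sum has $L^\infty$ norm $O(1)$ and
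$L^1$ norm $O(\#\Omega_R)$. Thus
$\|\sigma_R\|_{\cA^q_s}\lesssim t_RR^s(\#\Omega_R)^{1/q}=1$.

The exponential sum in $\sigma_R$ is $O(R^{d(\iota+\iota')/2})$ by the
Rudin--Shapiro bound. By Bernstein's inequality each derivative of it
costs a factor $O(R)$. On the support of $\Theta_R$ we also have
$|\partial^\alpha e^{-2\pi i\Phi}|\lesssim R^{|\alpha|}$. For $q=2$ it
follows that $\|\partial^\alpha\sigma_R\|_\infty\lesssim R^{|\alpha|-s}$.
\end{proof}

Expanding the definitions, we obtain two sums of orthonormal functions
\[
h_R=\sum_{z\in X_R}h_{R,z},\qquad f_R=\sum_{w\in Y_R}f_{R,w}.
\]
Here $h_{R,z}$ and $f_{R,w}$ are unimodular multiples of
$\pi(z)\varphi$ and $\pi(w)\mathcal F^{-1}\varphi$, and
\[
X_R=(3Re_1,0)+(2I_R)\times I_{R^\iota},\qquad
Y_R=y_R+(-I_{R^{\iota'}})\times(2I_R).
\]
These sets are $1$-separated, with $\#X_R=R^{d(1+\iota)}$ and
$\#Y_R=R^{d(1+\iota')}$. Since $|w-y_R|\le3\sqrt d\,R$ on $Y_R$,
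\begin{equation}\label{sep}
z\cdot(e_1,0)\ge3R\quad(z\in X_R),\qquad
\chi(w)\cdot(e_1,0)\le0\quad(w\in Y_R).
\end{equation}

\begin{lemma}\label{test}
Let $X\subset X_R$ and $Y\subset Y_R$ be nonempty, and let $\rho\ge1$.
Let $B$ have bounded entries and vanish at all $(\lambda,\mu)$ with
$\dist(\lambda,X)\le\rho$ and $\dist(\mu,Y)\le\rho$. Then, with $c>0$
independent of $N$, we have for every $N$
\[
\|T-\Op(B)\|_{p,m}\ge cR^r(\#X)^{1/p}(\#Y)^{1/p'}
\big(t_R-C_N\rho^{-N}\sup|B|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{example}, $Tf=\sum_Rt_R\la f,f_R\ra h_R$. Orthonormality and
the disjointness of the supports give $\la Tf_{R,w},h_{R,z}\ra=t_R$
for $z\in X$ and $w\in Y$. For the same $z$ and $w$,
\[
|\la\Op(B)f_{R,w},h_{R,z}\ra|
\lesssim\sum_{\lambda,\mu}|B(\lambda,\mu)|
\la\lambda-z\ra^{-N-2d-1}\la\mu-w\ra^{-N-2d-1}
\lesssim\rho^{-N}\sup|B|,
\]
because $|\lambda-z|>\rho$ or $|\mu-w|>\rho$ in every nonzero term.
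Put $f=\sum_{w\in Y}f_{R,w}$ and $h=\sum_{z\in X}h_{R,z}$. Then
\[
|\la(T-\Op(B))f,h\ra|\ge\#X\,\#Y\,\big(t_R-C_N\rho^{-N}\sup|B|\big).
\]
By \eqref{synth} and \eqref{sep},
$\|f\|_{M^p_{m\circ\chi}}\lesssim(\#Y)^{1/p}$ and
$\|h\|_{M^{p'}_{1/m}}\lesssim R^{-r}(\#X)^{1/p'}$. The claim follows
by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The assertions on the symbol classes are Lemma~\ref{member}.

(i) Take $\iota=1$ if and only if $1/p>1/q$, and $\iota'=1$ if and
only if $1/p'>1/q$. Given a large $L$, choose $R$ with $L\le R<2L$,
and put $\rho=R/(1+\ell)$. If $\dist(\lambda,X_R)\le\rho$ and
$\dist(\mu,Y_R)\le\rho$, then $|\lambda-\chi(\mu)|\ge2R$ by
\eqref{sep}, and hence $|\nu|>L$. So Lemma~\ref{test} applies to
$B_L$ with $X=X_R$ and $Y=Y_R$. If $N$ is large enough, the last
factor there is at least $t_R/2$ for all large $L$. The resulting
lower bound is a constant times
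\[
R^{r-s-d(\iota+\iota')/q}\,R^{d(1+\iota)/p}\,R^{d(1+\iota')/p'}
=R^{r+\kappa-s}.
\]
This applies to $T_L$, since $K$ has bounded entries by
Theorem~\ref{diag}. The choice $B_L=0$ gives the unboundedness.

(ii) Suppose first that $p\le2$, and take $(\iota,\iota')=(1,0)$. Then
$\#X_R=R^{2d}$, $\#Y_R=R^d$ and $t_R=R^{-s-d/q}$. Put $\rho=n^\delta$,
with $\delta>0$ small. Call $z\in X_R$ and $w\in Y_R$ \emph{linked} if
$B_n(\lambda,\mu)\ne0$ for some $\lambda,\mu$ with $|\lambda-z|\le\rho$
and $|\mu-w|\le\rho$. Since $B_n$ is $n$-sparse, each point is linked
to at most $n_1/2$ points, where $n_1=C\rho^{4d}n$ and $C$ does not
depend on $R$.

Choose a power of two $R$ with $n_1^{1/2}\le R^d\le n_1$. We take the
smallest one if $\beta\ge0$ and the largest one if $\beta<0$. Let
$Y\subset Y_R$ have $\lfloor R^{2d}/n_1\rfloor$ elements; this number
lies between $1$ and $R^d$. Let $X$ be the set of points of $X_R$ that
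are linked to no point of $Y$. Then $\#X\ge R^{2d}/2$, and
Lemma~\ref{test} applies. Both $1/t_R$ and $\sup|B_n|$ are bounded by
powers of $n$. So, for a suitable $N$, the last factor in that lemma is
at least $t_R/2$ for all large $n$. Since $p'=p^*$, we obtain
\[
\|T-\Op(B_n)\|_{p,m}\gtrsim
R^{r-s-d/q}R^{2d/p}\Big(\frac{R^{2d}}{n_1}\Big)^{1/p'}
=R^{-d\beta}n_1^{-1/p^*}\asymp n_1^{-\gamma}.
\]
As $n_1=Cn^{1+4d\delta}$, it suffices to take
$4d\delta\gamma<\varepsilon$.

If $p>2$, take $(\iota,\iota')=(0,1)$ and choose $n_1$ and $R$ as
before. Let $X\subset X_R$ have $\lfloor R^{2d}/n_1\rfloor$ elements,
and let $Y$ consist of the points of $Y_R$ that are linked to no point
of $X$. Then $\#Y\ge R^{2d}/2$, and Lemma~\ref{test} gives the lower
bound $cR^{-d\beta}n_1^{-1/p}$. Now $p=p^*$, and we conclude in the
same way.
\end{proof}

\section{Further remarks}

The maps $\psi$ in Theorem~\ref{main} depend on $T$. One may prefer to
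keep the exact form of \eqref{series}, with a set of shifts that is
fixed in advance. For $\sigma\in M^\infty_{1\otimes v_s}$,
Theorem~\ref{old} gives the error $n^{1-(s-r)/2d}$ with $n$ shifts. By
Theorem~\ref{lower}(i), no other polynomially bounded multiplier
symbols improve this order as long as the shifts fill a ball centred
at the origin. A scattered set of shifts does better. The proof adapts
the use of expanders in deterministic matrix completion \cite{HSS};
see also \cite{Bha}.

\begin{proposition}\label{shifts}
Let $r\ge0$ and $s>r+2d$. For every $n\ge2$ there is a set
$E\subset\Lambda$ with $\#E\le n$, depending only on $n$, $\Lambda$
and $s-r$, with the following property. For every tame $\Phi$, every
$m\in\cM_{v_r}$ and every $\sigma\in M^\infty_{1\otimes v_s}$ there
are $\mathbf b_\nu\in\ell^\infty(\Lambda)$ such that
\[
\Big\|T-\sum_{\nu\in E}\pi(\nu)M^{\chi'}_{\mathbf b_\nu}\Big\|_{2,m}
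\lesssim n^{3/4-(s-r)/2d}(\log n)^{1/4}
\|\sigma\|_{M^\infty_{1\otimes v_s}}.
\]
\end{proposition}

\begin{proof}
Let $L\ge1$, let $\Omega=\{\nu\in\Lambda:|\nu|\le L\}$, and let
$k\ge1$ be an integer. Draw $\nu_1,\dots,\nu_k$ independently and
uniformly from $\Omega$, and put
$w=\one_\Omega-\frac{\#\Omega}{k}\sum_i\delta_{\nu_i}$. The Fourier
series $\hat w$ is a trigonometric polynomial of degree $O(L)$. By
Bernstein's inequality, $\|\hat w\|_\infty$ is at most twice the
maximum of $|\hat w|$ on a fixed grid of $O(L^{2d})$ points.
Hoeffding's inequality and a union bound give an outcome with
\[
\|\hat w\|_\infty\lesssim L^{2d}\big(\log(2L)/k\big)^{1/2}.
\]
Fix this outcome. Let $\mathcal V$ be the space of bounded operators
on $\ell^2(\Lambda)$ whose matrices vanish unless
$\nu\in\{\nu_1,\dots,\nu_k\}$. We claim that every $B$ of width $L$
with $\sup|B|\le1$ satisfies
\begin{equation}\label{distV}
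\dist(B,\mathcal V)\lesssim L^{2d}\big(\log(2L)/k\big)^{1/4}.
\end{equation}

The space $\mathcal V$ is weak$^*$ closed. By duality it is therefore
enough to bound $\sum_{|\nu|\le L}|X(\lambda,\mu)|$ for every matrix
$X$ of trace norm one that vanishes where
$\nu\in\{\nu_1,\dots,\nu_k\}$. Factoring $X$ into two
Hilbert--Schmidt operators, write $X(\lambda,\mu)=\la U_\lambda,V_\mu\ra$
with $\sum\|U_\lambda\|^2=\sum\|V_\mu\|^2=1$. Put
$U'_\lambda=U_\lambda\otimes\overline{U_\lambda}/\|U_\lambda\|$, with
$U'_\lambda=0$ if $U_\lambda=0$, and define $V'_\mu$ in the same way.
Then $\|U'_\lambda\|=\|U_\lambda\|$, $\|V'_\mu\|=\|V_\mu\|$, and
\[
|X(\lambda,\mu)|^2=\|U_\lambda\|\,\|V_\mu\|\,\la U'_\lambda,V'_\mu\ra .
\]
The numbers $\la U'_\lambda,V'_\mu\ra$ are nonnegative and vanish
wherever $X$ does. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{|\nu|\le L}|X(\lambda,\mu)|\Big)^2\le
\Big(\sum_{|\nu|\le L}\|U_\lambda\|\,\|V_\mu\|\Big)
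\sum_{\lambda,\mu}w(\lambda-\chi'(\mu))\la U'_\lambda,V'_\mu\ra .
\]
The first factor is $O(L^{2d})$ by Schur's test. The second is
$O(\|\hat w\|_\infty)$ by Plancherel's theorem, because $\chi'$ has
fibres of bounded cardinality. This proves \eqref{distV}.

Now normalize $\sigma$ and use the matrices $K_j$ of \eqref{dyadic}
with $q=\infty$. We may assume that $n$ is large. Let $J$ be the
largest integer such that the ball $\{|\nu|\le2^J\}$ contains at most
$n/2$ lattice points, and keep $\sum_{j\le J}K_j$. Put $\delta=s-r-2d$
and $k_j=\lfloor cn2^{-\delta(j-J)}\rfloor$ for $j>J$, with
$c=c(\delta)$ such that $\sum k_j\le n/2$. If $k_j\ge1$, apply
\eqref{distV} to a multiple of $K_j$, with $L=2^j$ and $k=k_j$. If
$k_j=0$, delete $K_j$. In both cases the error is
$O\big(2^{-\delta j}(j2^{\delta(j-J)}/n)^{1/4}\big)$. These errors add
up to $O(2^{-\delta J}(\log n/n)^{1/4})$, and
$2^{-\delta J}\asymp n^{1-(s-r)/2d}$. Let $E$ consist of the lattice
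points in the ball and of all the sampled shifts. The result follows
from \eqref{conj}.
\end{proof}

By Theorem~\ref{lower}(ii), the number $3/4$ cannot be replaced by
anything smaller than $1/2$ if the multiplier symbols are polynomially
bounded. Theorem~\ref{main} attains $1/2$ with adapted maps $\psi$. We
do not know whether $1/2$ can be attained with shifts of $\chi'$ alone.

\end{document}
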